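\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand\bQ{\mathbb Q}
\newcommand\bR{\mathbb R}
\newcommand\bC{\mathbb C}
\newcommand\bZ{\mathbb Z}
\newcommand\CB{\mathcal B}
\newcommand\CH{\mathcal H}
\newcommand\CN{\mathcal N}
\newcommand\CS{\mathcal S}
\newcommand\CD{\mathcal D}
\newcommand\bD{\mathbf D}
\newcommand\wti{\widetilde}
\newcommand\sol{\mathsf{sol}}
\newcommand\gen{\mathsf{gen}}
\newcommand\sgn{\mathsf{sgn}}
\newcommand\Spr{\mathsf{Spr}}
\newcommand\sot{\mathbin{\widehat\otimes}}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Tor{Tor}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\str{str}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
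\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{subsection}

\begin{document}

\title[Spin representations over the rationals]{Springer fibers, Clifford algebras, and spin representations of Weyl groups over the rationals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\wti W$ be a pin cover of a Weyl group. We construct the genuine representations of $\wti W$ over $\bQ$ from the homology of Springer fibers. We show that the genuine part of $\bQ[\wti W]$ is Morita equivalent to a product of explicit algebras, built from Clifford algebras of centralizers of nilpotent elements. This determines all character fields and Schur indices, and extends Turull's theorem on symmetric groups to every Weyl group. We also prove a formula that gives each irreducible genuine character on each conjugacy class. These results strengthen the theorem of Ciubotaru and He, which constructs certain sums of the complex characters.
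\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Springer \cite{Spr} realized the irreducible representations of a Weyl group $W$ in the rational homology of Springer fibers. This shows at once that they are defined over $\bQ$. The pin cover $\wti W$ also has genuine (or spin) representations, on which the kernel of $\wti W\to W$ acts by $-1$. These were found one type at a time \cite{Sch,Mo,Rea}, and Ciubotaru \cite{C} matched the resulting lists with the nilpotent orbits whose connected centralizer is solvable.

Ciubotaru and He \cite[Theorem 1.3]{CH} explained this match. They consider the virtual character
$$\wti\Sigma(e,\phi)=X_{-1}(e,\phi)\otimes\CS,$$
where $X_{-1}(e,\phi)$ is the alternating sum of the $\phi$-parts of the even cohomology groups of the Springer fiber of $e$, and $\CS$ is the spin module. They prove that it is a true character, nonzero exactly when $e$ has solvable connected centralizer, and that each irreducible genuine character occurs for exactly one orbit. They also compute the inner products of these characters.

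Their theorem concerns complex characters, and $\wti\Sigma(e,\phi)$ is often reducible. It does not say over which fields the constituents are defined, or what their individual values are. Here we determine:
\begin{enumerate}
\item[(a)] the genuine representations themselves, over $\bQ$;
\item[(b)] the division algebras in the genuine part of $\bQ[\wti W]$, hence all character fields and Schur indices;
\item[(c)] the value of every irreducible genuine character on every class.
\end{enumerate}

\subsection{}
Let $G$ be a complex linear algebraic group with reductive identity component $G^0$. Disconnected groups are needed for (b) and (c), even for ordinary Weyl groups. Fix a maximal torus and a Borel subgroup $T\subset B\subset G^0$, and put $W=N_G(T)/T$ and $V=X_*(T)\otimes\bQ$. Fix a $W$-invariant quadratic form $Q:V\to\bQ$, positive or negative definite. Let $C(V)=C(V,Q)$ be the rational Clifford algebra, with $v^2=Q(v)$. Then
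$$R=\bQ[W]\ltimes C(V)$$
is a semisimple superalgebra, with $W$ even and $V$ odd.

Let $\CN$ be the nilpotent cone of $G^0$. For $e\in\CN$, set
$$\CB_e=\{gB\in G/B:\ \Ad(g^{-1})e\in\mathfrak b\},\qquad d_e=\dim\CB_e,\qquad U_e=H_{2d_e}(\CB_e,\bQ).$$
Let $Z_e\subset G$ be the centralizer of a Lie triple through $e$, and $A(e)=Z_e/Z_e^0$. The group $W\times A(e)$ acts on $H_*(\CB_e)$. A $W$-module \emph{belongs to $e$}, and an $A(e)$-module is \emph{of Springer type}, if all its constituents occur in $U_e$. We write $e'<e$ if $e'$ lies in the boundary of the orbit $G\cdot e$.

Let $\CN^\sol$ be the set of $e$ for which $Z_G(e)^0$ is solvable, that is, $Z_e^0$ is a torus. For such $e$ we may assume $Z_e^0\subset T$, so that $V_e=X_*(Z_e^0)\otimes\bQ$ is a quadratic subspace of $V$. Define
$$R_e=\epsilon_e\bigl(\bQ[A(e)]\ltimes C(V_e)\bigr),$$
where $\epsilon_e\in\bQ[A(e)]$ is the projector onto the representations of Springer type. It is central by Corollary \ref{c:type}.

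\begin{theorem}\label{t:A}
For each $e\in\CN^\sol$ there is a finite dimensional $(R,R_e)$-superbimodule $\CH_e$, faithful over $R_e$, with the following properties. Put $\bD_e(\tau)=\CH_e\otimes_{R_e}\tau$.
\begin{enumerate}
\item The action of $R$ gives an isomorphism of superalgebras over $\bQ$,
$$R\ \xrightarrow{\ \sim\ }\prod_{e\in G\backslash\CN^\sol}\End_{R_e}(\CH_e).$$
\item The $W$-types of $\bD_e(\tau)$ belong to orbits $\le e$, and the part belonging to $e$ is $(U_e\otimes\tau)^{A(e)}$.
\item Set $\CH_e=0$ for $e\notin\CN^\sol$. For every $e\in\CN$ there is an exact sequence of $R$-modules
$$0\to\CH_e\to H_{2d_e}(\CB_e)\otimes C(V)\to H_{2d_e-2}(\CB_e)\otimes C(V)\to\cdots\to H_0(\CB_e)\otimes C(V)\to0.$$
\end{enumerate}
\end{theorem}

Thus, over any field of characteristic zero, the simple $R$-modules are the $\bD_e(\tau)$ with $\tau$ simple, and $\bD_e(\tau)$ has the same endomorphism algebra as $\tau$. Taking Euler characteristics in (3) recovers the theorem of Ciubotaru and He, see Remark \ref{r:CH}.

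\subsection{}
Let $\wti W$ be the pullback to $W$ of the pin group in $C(V_\bR,-Q)$. For $Q>0$ this is the group of \cite{CH}, and for $Q<0$ it is the other pin cover. The genuine part $\bQ[\wti W]_\gen$ of the group algebra is a superalgebra, with parity given by $\sgn=\det_V$. We write $\sim$ for Morita equivalence through a superbimodule, and $\sot$ for the tensor product of superalgebras.

Let $\theta:W\to\bQ_{>0}/\bQ_{>0}^2$ be the absolute value of the spinor norm. Suppose that $|Q|=1$ on the coroots of $G^0$. Every Weyl group arises in this way, if $G$ is allowed to be disconnected. Then $\theta$ factors through $G/G^0$, and so it defines a homomorphism on each $A(e)$. Let $R_e^\theta\subset R_e\otimes\bR$ be the rational form obtained by replacing each $a\in A(e)$ with $\sqrt{\theta(a)}\,a$.

\begin{theorem}\label{t:B}
Under this hypothesis,
$$\bQ[\wti W]_\gen\ \sim\prod_{e\in G\backslash\CN^\sol}R_e^\theta\sot C(V,-Q).$$
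For the irreducible Weyl groups, the algebras $R_e^\theta$ are given up to equivalence by Table \ref{table}.
\end{theorem}

The centers and indices of the simple factors are the character fields and the Schur indices of $\wti W$. The even parts give the same information for the subgroup $\wti W'=\ker\sgn$. For example, let $Q>0$. The factor of $\bQ[\wti S_n]_\gen$ attached to a partition $\lambda_1>\dots>\lambda_k$ of $n$ is equivalent to the Clifford algebra of
$$\langle2\lambda_1,\dots,2\lambda_k\rangle\perp n\langle-2\rangle.$$
In types $E_6$, $E_7$, $E_8$ every Schur index of $\wti W$ is $1$, and in type $E_8$ every representation of $\wti W$ is defined over $\bQ$.

\subsection{}
We turn to characters. For $a\in A(e)$, let $T_a\subset Z_e^0$ be the subtorus with cocharacter space $V_e^a$. Let $L_a=Z_G(T_a)$, with Weyl group $W_a\subset W$, and let $\CB_e^{L_a}$ be the Springer fiber of $e$ for $L_a$. The group $L_a$ contains the lifts of $a$ to $Z_e$, so $a$ acts on $H_*(\CB_e^{L_a})$. We write $\str$ for the supertrace. The symbols $\det'(1-w)$ and $\det'(1-a)$ denote the products of the nonzero eigenvalues on $V$ and on $V_e$, respectively.

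\begin{theorem}\label{t:C}
Let $\tau$ be a finite dimensional complex $R_e$-supermodule, and let $J$ be a homogeneous operator on $\tau$ that supercommutes with $R_e$. For $w\in W$ and $\omega\in\wedge^{\mathrm{top}}V^w\subset C(V)$,
\begin{multline*}
\str(Jw\omega,\bD_e(\tau))=\frac1{|A(e)|}\sum_{a\in A(e)}\frac{\det'(1-w)}{\det'(1-a)}\\
\times\sum_{\substack{x\in W/W_a\\ x(V_e^a)=V^w}}\tr\bigl((x^{-1}wx,a),H_*(\CB_e^{L_a})\bigr)\,\str\bigl(Ja\,x^{-1}(\omega),\tau\bigr).
\end{multline*}
\end{theorem}

In section \ref{s:table} we deduce from this single formula the whole genuine character table of $\wti W$ and of $\wti W'$.

\subsection{}
The closest earlier work on (b) is that of Turull \cite{Tu}, who determined the Schur indices for the covers of the symmetric and alternating groups. Hoffman \cite{Ho} recast the problem in the Brauer--Wall group and proposed a closed formula for the covers of $S_n$. Individual exceptional groups can be treated with character tables, by methods such as those of \cite{Fe}. We know of no earlier uniform or geometric treatment. For elliptic $w$, Theorem \ref{t:C} is a form of the character formula of Ciubotaru and Trapa \cite{CT}. The Dirac cohomology of standard modules over $\bC$ was studied by Chan \cite{Ch2}.

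Our differential is the Dirac element of \cite{BCT} at parameter zero, with a second term coming from $V_e$. The link between linear factorizations of a quadratic form and Clifford modules is classical \cite{BEH}. The main homological input is due to Kato \cite{Ka1,Ka2}; the same modules are used in \cite{PB}. The proof of Theorem \ref{t:C} is modeled on the Chern character of an equivariant matrix factorization \cite{PV}.

We do not treat noncrystallographic groups, for which see \cite{Ch1}, or positive characteristic. Theorem \ref{t:A}(1) fails in general modulo primes dividing $|W|$: in characteristic $3$ the group $\wti S_3$ has only one simple genuine supermodule up to parity, while $GL(3)$ has two orbits in $\CN^\sol$.

\subsection{}
Section \ref{s:homology} collects the facts about Springer fibers that we use. In section \ref{s:dirac} we construct $\CH_e$ and prove Theorem \ref{t:A}. Section \ref{s:spin} passes from $R$ to $\bQ[\wti W]$, and section \ref{s:char} proves Theorem \ref{t:C}. Appendix \ref{a:table} computes the table. Only there do we appeal directly to the classification of nilpotent orbits.

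\section{Equivariant homology of Springer fibers}\label{s:homology}

\subsection{}
Write $W=W^0\rtimes\Gamma$, where $W^0$ is the Weyl group of $G^0$ and $\Gamma\cong G/G^0$ is the stabilizer of $B$. The map $G\times^B\mathfrak b\to\mathfrak g$ is small, and it is generically a Galois covering with group $W$. This defines the Springer action on $H_*(\CB_e)$ and on the equivariant Borel--Moore homology
$$M_e=H_*^{Z_e^0}(\CB_e,\bQ).$$
For connected $G$ we normalize the action to be trivial on $H_0(\CB_e)$.

Let $S_e=H^*_{Z_e^0}(\mathrm{pt},\bQ)$. We grade $S_e$ by half the cohomological degree and $M_e$ by complex codimension, so that $M_e^0=U_e$. For $e\in\CN^\sol$ we have $S_e=S(V_e^*)$. The first Chern classes of the line bundles $G\times^B\bC_\xi$ give an action of $V^*$ on $M_e$, of degree one. In this way $M_e$ becomes a module over
$$A_W=\bQ[W]\ltimes S(V^*),$$
and this action commutes with that of $\bQ[A(e)]\ltimes S_e$. For connected $G$, see \cite[Theorem 8.13]{L1} and \cite[1.10--1.12]{L3}. In general, $\Gamma$ acts on $G/B$ by right translations and permutes the components simply transitively. Therefore $M_e$, $H_*(\CB_e)$ and $U_e$ are induced from the corresponding $W^0$-modules for $G^0$.

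\begin{proposition}\label{p:input}
Let $e\in\CN$.
\begin{enumerate}
\item $M_e$ is free over $S_e$, and $M_e/S_e^{>0}M_e=H_*(\CB_e)$. The ring $S(V^*)^W=H_G^*(\mathrm{pt})$ acts on $M_e$ through its restriction to $S_e$.
\item The map $\bQ[W]\to\prod_{e\in G\backslash\CN}\End_{A(e)}(U_e)$ is an isomorphism. For $i<d_e$, the $W$-types of $H_{2i}(\CB_e)$ belong to orbits $>e$.
\item $\Tor_0^{S(V^*)}(\bQ,M_e)=U_e$. For $p>0$, the $W$-types of $\Tor_p^{S(V^*)}(\bQ,M_e)$ belong to orbits $<e$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose first that $G$ is connected. Part (1) follows from the vanishing of the odd homology of $\CB_e$, see \cite{DLP} and \cite[sections 7, 8]{L1}. Part (2) is the Springer correspondence in the form given by Borho and MacPherson \cite{BM}. Part (3) is contained in Kato's work \cite{Ka1,Ka2}, and we recall the argument. We may use complex coefficients.

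Let $\Spr\in D^b_G(\CN)$ be the Springer perverse sheaf. We use two facts. First, $\Ext_G^*(\Spr,\Spr)=A_W$, by \cite[Theorem 3.1]{Ka1}. Second, the summands of $\Spr$ generate an orthogonal direct summand of $D^b_G(\CN)$, by \cite[Theorem 3.5]{RR} (see \cite{Gu} for complex groups).

For an irreducible equivariant local system $\phi$ on the orbit $j:G\cdot e\to\CN$, put
$$\Delta(e,\phi)=\Ext_G^*(j_!\phi,\Spr).$$
By adjunction and base change this is $\Hom_{A(e)}(\phi,M_e)$, and it lives in even cohomological degrees. The object $j_!\phi$ is indecomposable and maps nontrivially to a shift of $IC(e,\phi)$. So, by the second fact, $\Delta(e,\phi)=0$ unless $\phi$ is of Springer type.

Let $\phi$ be of Springer type, and put $\sigma=\Hom_{A(e)}(\phi,U_e)$. By the first fact,
$$P=\Ext_G^*(IC(e,\phi),\Spr)=S(V^*)\otimes\sigma.$$
The stalks of $IC(e,\phi)$ lie in even degrees. Hence it is an iterated extension of one even shift of $j_!\phi$ and of even shifts of sheaves $j'_!\phi'$ on orbits $e'<e$. The resulting long exact sequences break up by parity. We obtain an exact sequence
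$$0\to P'\to P\to\Delta(e,\phi)\to0,$$
where $P'$ has a finite filtration by shifts of modules $\Delta(e',\phi')$ with $e'<e$. Thus $\Tor_0$ of $\Delta(e,\phi)$ is $\sigma$, and for $p>0$ its $\Tor_p$ embeds in $\Tor_{p-1}$ of $P'$. Part (3) follows by induction on $e$.

For general $G$, everything except the isomorphism in (2) follows by inducing from $W^0$ to $W$. The map in (2) is injective, since every irreducible $W$-module occurs in some $U_e$. To compare dimensions, let $A'$ and $\Gamma_e$ be the kernel and the image of $A(e)\to\Gamma$, and let $U'$ be the top homology for $G^0$. As an $A'$-module, $U_e$ is a sum of $|\Gamma|$ copies of $U'$, which $\Gamma_e$ permutes freely. By Frobenius reciprocity,
$$\dim\End_{A(e)}(U_e)=|\Gamma|\,[\Gamma:\Gamma_e]\dim\End_{A'}(U').$$
The orbit $G\cdot e$ consists of $[\Gamma:\Gamma_e]$ orbits of $G^0$. So these dimensions add up to $|\Gamma|\,|W^0|=|W|$.
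\end{proof}

\subsection{}
By Proposition \ref{p:input}(2), the functor
$$\sigma_e(\phi)=(U_e\otimes\phi)^{A(e)}$$
is an equivalence from $A(e)$-modules of Springer type to $W$-modules belonging to $e$. Here we use that rational representations of a finite group are self-dual.

\begin{corollary}\label{c:type}
The $A(e)$-module $M_e$ is of Springer type. If $e\in\CN^\sol$, then $\epsilon_e$ is central in $\bQ[A(e)]\ltimes C(V_e)$. It equals $1$ if $A(e)$ acts faithfully on $V_e$.
\end{corollary}

\begin{proof}
By Proposition \ref{p:input}(3), $M_e=S(V^*)U_e$, and $A(e)$ commutes with $S(V^*)$. This proves the first claim. If $e\in\CN^\sol$, then $M_e$ contains $V_e^*\otimes U_e$. Hence tensoring with $V_e$ preserves the modules of Springer type. As $V_e$ is self-dual, it also preserves the modules with no constituent of Springer type. So $\epsilon_e$ is central. The last claim holds because $U_e$ contains the trivial representation, and every irreducible representation occurs in a tensor power of a faithful one.
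\end{proof}

\section{A Dirac complex}\label{s:dirac}

\subsection{}
Let $e\in\CN^\sol$ and let $\tau$ be a finite dimensional $R_e$-module. For $v\in V$ and $z\in V_e$, define operators on $C(V)\otimes\tau$ by
\begin{gather*}
\ell(v)(c\otimes f)=vc\otimes f,\qquad\rho(v)(c\otimes f)=(-1)^{|c|}cv\otimes f,\\
\gamma(z)(c\otimes f)=(-1)^{|c|}c\otimes zf,
\end{gather*}
where $|c|$ is the parity of $c$. Operators from different families anticommute, and
$$\ell(v)^2=Q(v),\qquad\rho(v)^2=-Q(v),\qquad\gamma(z)^2=Q(z).$$
Choose dual bases $v_i,\xi_i$ of $V,V^*$ and $z_j,\eta_j$ of $V_e,V_e^*$. On $M_e\otimes C(V)\otimes\tau$ define
\begin{equation}\label{e:d}
d=\sum_i\xi_i\otimes\rho(v_i)+\sum_j\eta_j\otimes\gamma(z_j).
\end{equation}
This operator is independent of the bases and commutes with the diagonal action of $W\times A(e)$. Its square is multiplication by $Q|_{V_e}-Q$, which is zero by Proposition \ref{p:input}(1). We obtain a complex
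$$K_e(\tau)=(M_e\otimes C(V)\otimes\tau)^{A(e)},$$
graded by the degree in $M_e$. Let $v\in V$ act in degree $i$ by $(-1)^i\ell(v)$. Then $K_e(\tau)$ is a complex of $R$-modules.

For arbitrary $e\in\CN$, the first sum in \eqref{e:d} makes
$$\overline K_e=H_*(\CB_e)\otimes C(V)$$
a finite complex of $R$-modules, because $Q$ acts by zero on $H_*(\CB_e)$. Its term of degree $i$ is $H_{2d_e-2i}(\CB_e)\otimes C(V)$.

\begin{lemma}\label{l:koszul}
Let $K=\bigoplus K^{i,p}$, with $i\ge0$ and $0\le p\le m$. Let $d=d_{-1}+d_0+d_1$ satisfy $d^2=0$ and $d_j(K^{i,p})\subset K^{i+1,p+j}$. Suppose that the homology of $d_{-1}$ is concentrated in $p=0$. Then the projection
$$\pi:(K,d)\to(K^{*,0}/d_{-1}K^{*,1},d_0)$$
is a quasi-isomorphism.
\end{lemma}

\begin{proof}
We have $d_{-1}^2=0$ and $d_{-1}d_0+d_0d_{-1}=0$. It follows that $d_0$ acts on the target and that $\pi d=d_0\pi$. Filter both sides decreasingly by $i+p$. The filtration is finite in each degree $i$, and the associated graded differentials are $d_{-1}$ and $0$. By hypothesis, $\pi$ is a quasi-isomorphism on the associated graded complexes.
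\end{proof}

\begin{proposition}\label{p:complex}
Let $e\in\CN^\sol$.
\begin{enumerate}
\item $H^i(K_e(\tau))=0$ for $i>0$.
\item The $W$-types of $H^0(K_e(\tau))$ belong to orbits $\le e$, and the part belonging to $e$ is naturally isomorphic to $\sigma_e(\tau)$. Every simple $R$-submodule contains a $W$-type belonging to $e$.
\item If $\tau=C(V_e)\otimes\phi$ is induced from an $A(e)$-module $\phi$ of Springer type, then there is an $R$-linear quasi-isomorphism $K_e(\tau)\to(\overline K_e\otimes\phi)^{A(e)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Identify $C(V)$ with $\wedge V$ by the Chevalley map, and $V$ with $V^*$ by $Q$. Then $\rho(v)$ is exterior multiplication by $v$ minus contraction with $v$. Let $p$ be the exterior degree. Up to sign, $d_{-1}$ is the Koszul differential of the $S(V^*)$-module $M_e$, so its homology is
$$\bigl(\Tor_p^{S(V^*)}(\bQ,M_e)\otimes\tau\bigr)^{A(e)}.$$
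Discard the $W$-isotypic components that belong to orbits $<e$. By Proposition \ref{p:input}(3), Lemma \ref{l:koszul} applies to the remaining subcomplex. It shows that the cohomology of that subcomplex is $\sigma_e(\tau)$, in degree $0$.

On the other hand, $K_e^i(\tau)$ is generated over $R$ by $(M_e^i\otimes\tau)^{A(e)}$. The $W$-types of this space belong to orbits $\ge e$, by Proposition \ref{p:input}(1),(2). Since $R$ is semisimple, each simple constituent of $H^i(K_e(\tau))$ is a quotient of $K_e^i(\tau)$, and so it contains a $W$-type belonging to an orbit $\ge e$. By the previous paragraph, this forces $i=0$ and the orbit to be that of $e$. This proves (1) and (2).

For (3), let $p$ be instead the exterior degree in $C(V_e)$. Now $d_{-1}$ is, up to sign, the Koszul differential of the $S(V_e^*)$-module $M_e$, and $d_0$ is the first sum in \eqref{e:d}. This module is free with fiber $H_*(\CB_e)$, so Lemma \ref{l:koszul} applies again.
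\end{proof}

\begin{lemma}\label{l:exact}
If $e\notin\CN^\sol$, then $\overline K_e$ is exact.
\end{lemma}

\begin{proof}
The derived group of $Z_e^0$ has a nontrivial maximal torus. The elements of $S_e^1$ restrict to zero on it, while $Q$ does not, being definite. Hence the image of $Q$ in $S_e^2$ is not in $S_e^1\cdot S_e^1$. There is therefore a graded homomorphism $S_e\to\bQ[\hbar]/(\hbar^2)$, with $\deg\hbar=2$, which sends $Q$ to $\hbar$.

Apply this base change to $M_e\otimes C(V)$. The result is free over $\bQ[\hbar]/(\hbar^2)$ and reduces to $\overline K_e$ modulo $\hbar$. The operator $D=\sum_i\xi_i\otimes\rho(v_i)$ satisfies $D^2=-\hbar$ on it. Let $u$ lift a cycle of $\overline K_e$, so that $Du=\hbar u'$ for some $u'$. Applying $D$ gives $-\hbar u=\hbar Du'$. By freeness, $u\equiv-Du'$ modulo $\hbar$.
\end{proof}

\subsection{}
For $e\in\CN^\sol$, define
$$\CH_e=H^0(K_e(R_e)).$$
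Right multiplication on $R_e$ commutes with $d$ and with $R$. The parity on $C(V)\otimes R_e$ then makes $\CH_e$ a superbimodule. Since $R_e$ is semisimple, $H^0(K_e(\tau))=\CH_e\otimes_{R_e}\tau=\bD_e(\tau)$ for every $\tau$.

\begin{proof}[Proof of Theorem \ref{t:A}]
Part (2) is Proposition \ref{p:complex}(2). For (3), use Lemma \ref{l:exact}, and Proposition \ref{p:complex}(1),(3) with $\phi=\epsilon_e\bQ[A(e)]$. For this $\phi$ we have $(\overline K_e\otimes\phi)^{A(e)}\cong\overline K_e$, by Corollary \ref{c:type}.

The functor $\bD_e$ is faithful, by Proposition \ref{p:complex}(2). We show that it is full. Every $R_e$-module is a direct summand of one of the form $\tau=C(V_e)\otimes\phi$, so it suffices to consider maps out of such $\tau$. By Proposition \ref{p:complex}(3), $\bD_e(\tau)$ is a submodule, hence a direct summand, of $\sigma_e(\phi)\otimes C(V)$. Therefore, for every $\tau'$,
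\begin{align*}
\dim\Hom_R(\bD_e(\tau),\bD_e(\tau'))&\le\dim\Hom_W(\sigma_e(\phi),\bD_e(\tau'))\\
&=\dim\Hom_W(\sigma_e(\phi),\sigma_e(\tau'))\\
&=\dim\Hom_{A(e)}(\phi,\tau')=\dim\Hom_{R_e}(\tau,\tau').
\end{align*}
Since $\bD_e$ is faithful, it is fully faithful. In particular, $R_e$ acts faithfully on $\CH_e$ and is the full commutant of $R$.

By Proposition \ref{p:complex}(2), a simple constituent of $\CH_e$ determines the orbit of $e$: it is the greatest orbit to which one of its $W$-types belongs. So modules $\CH_e$ for different orbits have no common constituent.

Finally, let $N$ be a simple $R$-module. Choose $e$ maximal among the orbits to which the $W$-types of $N$ belong. By Proposition \ref{p:input}(2),
$$\Hom_R(H_{2i}(\CB_e)\otimes C(V),N)=\Hom_W(H_{2i}(\CB_e),N)$$
is nonzero for $i=d_e$ and zero for $i<d_e$. Hence $N$ occurs in $H^0(\overline K_e)$. By (3), $e\in\CN^\sol$ and $N$ occurs in $\CH_e$. Part (1) now follows from the double centralizer theorem.
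\end{proof}

\section{Rational representations of the pin cover}\label{s:spin}

\subsection{}
We first place $\wti W$ inside $R\otimes\bR$. For $w\in W$, write its image in $O(V_\bR)$ as a product of reflections $s_{u_1}\cdots s_{u_k}$, with $|Q(u_i)|=1$. Put
$$\hat w=u_k\cdots u_1\in C(V_\bR),\qquad\wti w=w\hat w.$$
These elements are determined by $w$ up to sign. Since $uv=-s_u(v)u$, the element $\wti w$ supercommutes with $V$, and the elements $\pm\wti w$ form a double cover of $W$.

On the module $C(V_\bR)$, the element $\wti w$ acts by $\pm\rho(u_1)\cdots\rho(u_k)$. Indeed, both operators supercommute with left multiplication, and they agree at $1$ up to sign. The operators $\rho(v)$ generate a copy of $C(V_\bR,-Q)$, so this double cover is $\wti W$.

We may choose each $u_i$ proportional to a rational vector $u_i'$, and then $\theta(w)=\prod_i|Q(u_i')|$. Thus $\wti w\in\sqrt{\theta(w)}\,wC(V)$. Multiplication therefore gives an isomorphism of superalgebras
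\begin{equation}\label{e:factor}
\bQ[\wti W]_\gen\sot C(V)\ \xrightarrow{\ \sim\ }\ R^\theta:=\bigoplus_{w\in W}\sqrt{\theta(w)}\,wC(V).
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:B}]
By hypothesis $\theta$ is trivial on $W^0$, so we may regard it as a homomorphism from $G$ to $\Theta=\bQ_{>0}/\bQ_{>0}^2$. Grade $R$ and $\bQ[A(e)]\ltimes C(V_e)$ by $\Theta$, giving $w$ and $a$ the degrees $\theta(w)$ and $\theta(a)$, and vectors the trivial degree. Grade $M_e$ by giving the component of $G/B$ through $gB$ the degree $\theta(g)$.

These gradings are compatible with all the actions. The annihilator of the graded module $U_e$ in $\bQ[A(e)]$ is a graded ideal, so $\epsilon_e$ has trivial degree and $R_e$ is graded. On $M_e\otimes C(V)\otimes R_e$ the total degree is preserved by $d$. It is also preserved by the diagonal action of $A(e)$, because $\Theta$ has exponent two. Hence $\CH_e$ is a $\Theta$-graded bimodule.

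For a $\Theta$-graded space $X=\bigoplus_bX_b$, put $X^\theta=\bigoplus_b\sqrt b\,X_b$. This is a rational form of $X\otimes\bR$. Then $\CH_e^\theta$ is an $(R^\theta,R_e^\theta)$-superbimodule, faithful over $R_e^\theta$. The map
$$R^\theta\to\prod_e\End_{R_e^\theta}(\CH_e^\theta)$$
is an isomorphism, because after tensoring with $\bR$ it becomes that of Theorem \ref{t:A}. So $R^\theta\sim\prod_eR_e^\theta$. Now tensor with $C(V,-Q)$, and use \eqref{e:factor} together with
$$C(V,Q)\sot C(V,-Q)\cong\End(\wedge V)\sim\bQ.$$
The table is established in Appendix \ref{a:table}.
\end{proof}

If $W$ contains a reflection, both sides of Theorem \ref{t:B} contain invertible odd elements. The even part of the bimodule then gives a Morita equivalence between the even parts of the two algebras. This is how the theorem applies to $\wti W'$.

\begin{remark}\label{r:CH}
We recover \cite[Theorem 1.3]{CH} as follows. Let $G$ be connected semisimple and $Q>0$, and use complex coefficients. Let $\CS$ be the sum of the simple $C(V,-Q)$-modules. For a $W$-module $X$, the restriction of $X\otimes C(V)$ to $\wti W$ is $2^{\lfloor\dim V/2\rfloor}$ copies of $X\otimes\CS$. The Springer action in \cite{CH} is ours twisted by $\sgn$, which does not affect $X\otimes\CS$.

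By Lemma \ref{l:exact} and Proposition \ref{p:complex}, $2^{\lfloor\dim V/2\rfloor}\wti\Sigma(e,\phi)$ is zero if $e\notin\CN^\sol$. Otherwise it is the character of the nonzero module $\bD_e(C(V_e)\otimes\phi)$. The central idempotents that define the product in Theorem \ref{t:A}(1) are even, so they lie in $\bC[\wti W]_\gen$, by \eqref{e:factor}. Hence each irreducible genuine character occurs for exactly one orbit. Finally, $\CS\otimes\CS=a_V\wedge V$, where $a_V$ is $1$ or $2$ as $\dim V$ is even or odd. Full faithfulness of $\bD_e$ then gives
$$\langle\wti\Sigma(e,\phi),\wti\Sigma(e,\phi')\rangle_{\wti W}=a_V\dim\Hom_{A(e)}(\phi,\wedge V_e\otimes\phi').$$
\end{remark}

\section{The character formula}\label{s:char}

\subsection{}
In this section coefficients are complex. Fix $e,\tau,J,w,\omega$ as in Theorem \ref{t:C}. The operator $J$ acts on $C(V)\otimes\tau$ by $c\otimes f\mapsto(-1)^{|J||c|}c\otimes Jf$. It supercommutes with $\ell$, $\rho$ and $\gamma$, and so it acts on $\bD_e(\tau)$. We may assume that $J$ and $\omega$ have the same parity, since otherwise both sides of the theorem vanish.

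Fix $a\in A(e)$, and put $g=(w,a)$ and $E=V\oplus V_e$. Let $\mathcal C$ be the category of finitely generated graded $\bC[E]$-modules that are killed by the function $(v,z)\mapsto Q(z)-Q(v)$ and carry a compatible action of the finite cyclic group $\langle g\rangle$. For $M\in\mathcal C$, formula \eqref{e:d} defines a differential on $M\otimes C(V)\otimes\tau$. Let $H(M)$ be its total cohomology, with parity coming from $C(V)\otimes\tau$.

The anticommutators of $d$ with the operators $\rho(v)$ and $\gamma(z)$ are multiplications by linear forms that span $E^*$. So $E^*$ kills the finitely generated module $H(M)$, which is therefore finite dimensional. The even operator $Jg\ell(\omega)$ commutes with $d$, and we define
$$\chi_a(M)=\str(Jg\ell(\omega),H(M)).$$
This is unchanged by degree shifts. It is additive on short exact sequences, because the connecting homomorphisms are odd. By Proposition \ref{p:complex}(1),
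\begin{equation}\label{e:average}
\str(Jw\omega,\bD_e(\tau))=\frac1{|A(e)|}\sum_{a\in A(e)}\chi_a(M_e).
\end{equation}

For $x\in W/W_a$, consider the graph
$$\Lambda_x=\{(xz,z):z\in V_e^a\}\subset E.$$
These subspaces are distinct, and $g\Lambda_x=\Lambda_{wx}$. If $M\in\mathcal C$ is supported on their union, let $M_x$ be its localization at the generic point of $\Lambda_x$. We view $M_x$ as a finite dimensional vector space over the function field $\bC(V_e^a)$, by means of the orthogonal projection $E\to V_e^a$. If $x(V_e^a)=V^w$, then $g$ acts linearly on $M_x$.

\begin{lemma}\label{l:devissage}
If $M\in\mathcal C$ is supported on $\bigcup_x\Lambda_x$, then
$$\chi_a(M)={\det}'(1-w)\sum_{x(V_e^a)=V^w}\tr(g,M_x)\,\str(Ja\,x^{-1}(\omega),\tau).$$
\end{lemma}

\begin{proof}
Both sides are additive in $M$. Consider the finite set of all intersections of the $\Lambda_x$. Let $\mathcal L$ be a $g$-stable subset, closed under passing to smaller members, whose union $X$ contains the support of $M$. We argue by induction on $|\mathcal L|$.

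Filtering by powers of the ideal of $X$, we may assume that $M$ is a $\bC[X]$-module. Let $\Lambda$ be maximal in $\mathcal L$, with $g$-orbit $O$. The kernel and cokernel of
$$M\to\bigoplus_{\Lambda'\in O}M\otimes_{\bC[E]}\bC[\Lambda']$$
are supported on the union of $\mathcal L\setminus O$. So it suffices to treat the direct sum. If $|O|>1$, then $g$ fixes no summand, and both sides vanish. If $|O|=1$, take a finite graded equivariant free resolution over $\bC[\Lambda]$. Twisting by a character of $\langle g\rangle$ multiplies both sides by the same scalar. We are reduced to $M=\bC[\Lambda]$ with $g\Lambda=\Lambda$.

Write $\Lambda=\{(xz,z):z\in Y\}$, for a rational subspace $Y\subset V_e^a$. Since $\Lambda$ is $g$-stable, $xY\subset V^w$. Let $V_1=(xY)^\perp\subset V$, so that $C(V)=C(V_1)\sot C(xY)$. In a basis $z_j$ of $Y$ with dual basis $\eta_j$,
$$d=\sum_j\eta_j\otimes(\rho(xz_j)+\gamma(z_j)).$$
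Apply Lemma \ref{l:koszul}, with $p$ the exterior degree in $C(xY)$. It shows that $H(M)$ is the common kernel of the operators $\rho(xz)+\gamma(z)$ on $C(V)\otimes\tau$. It also shows that the projection $\pi$ to $p=0$ maps $H(M)$ isomorphically onto $C(V_1)\otimes\tau$.

For $z\in Y$ we have $\pi\ell(xz)=-\pi\rho(xz)$ and $\pi\gamma(z)=\gamma(z)\pi$. Hence $\ell(xz)$ on $H(M)$ corresponds to $\gamma(z)$. Write $\omega=\omega_1\omega_2$, with $\omega_1\in\wedge^{\mathrm{top}}(V_1\cap V^w)$ and $\omega_2\in\wedge^{\mathrm{top}}(xY)$. Then
$$\chi_a(M)=\pm\str(w\ell(\omega_1),C(V_1))\cdot\str(Ja\,x^{-1}(\omega_2),\tau),$$
with sign $+$ if $V_1\cap V^w=0$.

An operator that supercommutes with an invertible odd operator has supertrace zero. So the first factor vanishes if there is a nonzero rational $v\in V_1\cap V^w$, by considering $\rho(v)$. The second vanishes if there is a nonzero rational $z\in V_e^a$ orthogonal to $Y$, by considering $z$. In either case the right side of the lemma vanishes too. Otherwise $\Lambda=\Lambda_x$ and $x(V_e^a)=V^w$. Taking $\omega_1=1$, the first factor is $\det_{V_1}(1-w)=\det'(1-w)$, as required.
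\end{proof}

\begin{proof}[Proof of Theorem \ref{t:C}]
Put
$$M=M_e\otimes_{\bC[V_e]}\bC[V_e^a]=H_*^{T_a}(\CB_e).$$
Since $M_e$ is free over $\bC[V_e]$, the Koszul resolution of $\bC[V_e^a]$ gives
\begin{equation}\label{e:restrict}
\chi_a(M)={\det}'(1-a)\,\chi_a(M_e).
\end{equation}
By Proposition \ref{p:input}(1), $M$ is supported on $\bigcup_x\Lambda_x$. It remains to compute the spaces $M_x$.

Conjugating $e$ by an element of $N_G(T)$ does not change the $a$-th summand in the theorem. So we may assume that $L_a$ is the centralizer of a dominant element of $V_e^a$. Then $W_a$ is generated by a standard parabolic subgroup of $W^0$ and a subgroup of $\Gamma$.

The fixed locus of $T_a$ on $G/B$ is the disjoint union of the varieties $L_ax^{-1}B/B$, for $x\in W/W_a$. On the equivariant homology of the part of $\CB_e$ in such a variety, $\xi\in V^*$ acts by $\xi\circ x|_{V_e^a}$ plus a nilpotent operator. By the localization theorem, the closed embedding $\CB_e^{L_a}\to\CB_e$ induces an isomorphism
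$$\bC(V_e^a)\otimes_{\bC[V_e^a]}H_*^{T_a}(\CB_e^{L_a})\ \xrightarrow{\ \sim\ }\ M_1.$$
This map commutes with $a$ and with $W_a\cap\Gamma$, which act on the varieties. It commutes with $W_a\cap W^0$ by \cite[1.16]{L3}.

The module $H_*^{T_a}(\CB_e^{L_a})$ is free over $\bC[V_e^a]$ with fiber $H_*(\CB_e^{L_a})$, and $x$ maps $M_1$ onto $M_x$. Therefore, if $x(V_e^a)=V^w$,
$$\tr(g,M_x)=\tr\bigl((x^{-1}wx,a),H_*(\CB_e^{L_a})\bigr).$$
The theorem follows from Lemma \ref{l:devissage}, \eqref{e:average} and \eqref{e:restrict}.
\end{proof}

\subsection{}\label{s:table}
We now read off the characters of $\wti W$. After multiplying $G$ by $\bC^\times$ if necessary, we may assume that $\dim V$ is even. Let $\CS$ be a simple $C(V)$-supermodule. By \eqref{e:factor}, every $R$-supermodule has the form $N=N^\natural\sot\CS$, where $N^\natural$ is a genuine $\wti W$-supermodule. Since $w=\wti w\hat w^{-1}$,
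\begin{equation}\label{e:pin}
\str(Jw\omega,N)=\str(J\wti w,N^\natural)\cdot\str(\hat w^{-1}\omega,\CS).
\end{equation}
The last factor is nonzero for $\omega\ne0$. Indeed, $\hat w$ is a product of vectors that form a basis of $(V^w)^\perp$, and the supertrace on $\CS$ is a nonzero multiple of the coefficient of top degree. So Theorem \ref{t:C} computes $\str(J\wti w,N^\natural)$ for every $\wti w$.

Let $G$ be connected and let $N=\bD_e(\tau)$ be a simple supermodule. There are two cases.
\begin{itemize}
\item $N^\natural$ is irreducible under $\wti W$ and splits into two constituents under $\wti W'$. Take $J=1$.
\item $N^\natural=\wti\sigma\oplus(\wti\sigma\otimes\sgn)$. Take $J$ odd, with $J^2=-1$.
\end{itemize}
In both cases, $\str(J\wti w,N^\natural)$ is the difference of the characters of the two constituents. It remains to find their sum $\tr(\wti w,N^\natural)$.

For this we use the extended group of \cite{CH}. Let $\delta$ be the pinned automorphism of $G$ that induces $-w_0$ on the root datum, and put $G_\#=G\rtimes\langle\delta\rangle$. Its Weyl group is $W_\#=\langle W,-1\rangle$. If $-1\notin W$, extend $N$ to $W_\#$ by letting $-1$ act as the parity operator. If $-1\in W$, it already acts in this way up to sign, by Schur's lemma. In either case Theorem \ref{t:A} for $G_\#$ gives $N=\bD_e(\tau_\#)$. Here $\tau_\#$ restricts to $\tau$, because $\delta$ preserves every nilpotent orbit, so that the module $M_e$ for $G_\#$ is induced from $A(e)$.

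A lift $\zeta\in\wti W_\#$ of $-1$ acts on $N^\natural$ as a nonzero multiple $c$ of the parity operator. Hence
$$\str(\zeta\wti w,N^\natural)=c\,\tr(\wti w,N^\natural).$$
The left side is given by Theorem \ref{t:C} and \eqref{e:pin} for $G_\#$. The constant $c$ is a fourth root of unity, and it is fixed by taking $\wti w=1$.

\begin{example}
Let $G=GL(n)$ and let $e$ have Jordan type $\lambda_1>\dots>\lambda_k$. Then $A(e)=1$, and $e$ is regular in $L_1=\prod_iGL(\lambda_i)$. The sum in Theorem \ref{t:C} is empty unless $w$ has cycle type $\lambda$. In that case it has a single term, and
$$\str(Jw\omega,\bD_e(\tau))=\lambda_1\cdots\lambda_k\,\str(Jx^{-1}(\omega),\tau).$$
Through \eqref{e:pin}, this gives Schur's values on the exceptional class \cite{Sch}, which are not visible in $\wti\Sigma(e,\phi)$.
\end{example}

\appendix
\section{Component groups and Schur indices}\label{a:table}

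\subsection{}
For each irreducible Weyl group we use the group $G$ in Table \ref{table}. Let $\varepsilon=\pm1$ be the value of $Q$ on the coroots of $G^0$. For the first three groups in the table, $V=\bQ^n$ and $Q=\frac\varepsilon2\sum x_i^2$. We write $C\langle b_1,\dots,b_k\rangle$ for the Clifford algebra of $\varepsilon\sum b_ix_i^2$. The quaternion algebras $(b,b')$ and the algebras $\bQ[\sqrt b]=\bQ[x]/(x^2-b)$ are purely even. Our source for Clifford algebras is \cite[Chapter V]{La}. The orbits in $\CN^\sol$, their centralizers, and the actions of $A(e)$ on $V_e$ are taken from \cite{Ca} and \cite[section 3 and Appendix A]{CH}.

\begin{proposition}
For each $e\in\CN^\sol$, the superalgebra $R_e^\theta$ is equivalent to a product of copies of the algebra $\CD$ in Table \ref{table}.
\end{proposition}

\begin{table}[ht]
\caption{The algebras $R_e^\theta$ up to equivalence\label{table}}
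\renewcommand\arraystretch{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
$W$&$G$&$e\in\CN^\sol$&$\CD$\\
\hline
$A_{n-1}$&$GL(n)$&$\lambda_1>\dots>\lambda_k$&$C\langle2\lambda_1,\dots,2\lambda_k\rangle$\\
\hline
$D_n$&$SO(2n)$&some part occurs once&$\bQ$\\
&&$(a_1^2,\dots,a_k^2)$, $k$ even&$\bQ[\sqrt{(-1)^{k/2}a_1\cdots a_k}\,]$\\
&&$(a_1^2,\dots,a_k^2)$, $k$ odd&$C\langle(-1)^{(k-1)/2}2a_1\cdots a_k\rangle$\\
\hline
$B_n$&$O(2n)$&some part occurs once&$\bQ[\sqrt2]$\\
&&$(a_1^2,\dots,a_k^2)$&$C\langle2a_1,-a_1,\dots,2a_k,-a_k\rangle$\\
\hline
$G_2$&$\Aut(\mathfrak{sl}_3)$&$(3)$&$\bQ[\sqrt3]$\\
&&$(2,1)$&$C\langle3,-1\rangle$\\
\hline
$F_4$&$\Aut(\mathfrak{so}_8)$&$(7,1)$, $(5,3)$&$\bQ[\sqrt2]\times(-3,2)$\\
&&$(3,3,1,1)$&$C\langle2,6,-1,-3\rangle$\\
\hline
$E_6$&adjoint&distinguished&$\bQ$\\
&&$D_5$, $D_5(a_1)$&$C\langle6\rangle$\\
&&$A_4+A_1$&$C\langle15\rangle$\\
&&$D_4(a_1)$&$\bQ\times C\langle6\rangle$\\
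\hline
$E_7$&adjoint&$A_4+A_1$&$\bQ[\sqrt{-5}]$\\
&&all others&$\bQ$\\
\hline
$E_8$&adjoint&all&$\bQ$\\
\hline
\end{tabular}
\end{table}

The proof occupies the next three subsections. Whenever $A(e)$ acts faithfully on $V_e$, we use that $\epsilon_e=1$ by Corollary \ref{c:type}. Most cases follow from one lemma.

\begin{lemma}\label{l:signs}
Let $Y$ have an orthogonal basis $z_1,\dots,z_k$, with $k\ge1$ and $Q(z_i)=\varepsilon b_i$. Let $s_i$ be the reflection in $z_i$, and work inside $\bR[\{\pm1\}^k]\ltimes C(Y_\bR)$.
\begin{enumerate}
\item For $b\in\bQ_{>0}$, the $\bQ$-algebra generated by $Y$ and the elements $\sqrt b\,s_i$ is $C\langle b_1,-bb_1,\dots,b_k,-bb_k\rangle$. For $b=1$ it is equivalent to $\bQ$.
\item Put $\Delta=(-1)^{k(k-1)/2}b_1\cdots b_k$. The $\bQ$-algebra generated by $Y$ and the elements $s_is_j$ is equivalent to $\bQ[\sqrt\Delta]$ if $k$ is even, and to $C\langle\Delta\rangle$ if $k$ is odd.
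\end{enumerate}
\end{lemma}

\begin{proof}
The elements $u_i=\sqrt b\,s_iz_i$ anticommute with each other and with every $z_j$, and $u_i^2=-bQ(z_i)$. This gives (1).

For (2), take $b=1$, so that the algebra in (1) is $\End(\wedge Y)$. The algebra in (2) is the supercommutant of $u=u_1\cdots u_k$, and $u^2=(-\varepsilon)^k\Delta$. If $k$ is even, this is the commutant of $\bQ[u]$, which is equivalent to $\bQ[u]$. If $k$ is odd, it is inverse in the Brauer--Wall group to the Clifford algebra $C\langle-\Delta\rangle$ generated by $u$.
\end{proof}

\subsection{}
For $GL(n)$ we have $A(e)=1$. The space $V_e$ has an orthogonal basis on which $Q$ takes the values $\varepsilon\lambda_i/2$. This gives the first row.

For $SO(2n)$ and $O(2n)$, the orbits in $\CN^\sol$ have only odd parts, each occurring at most twice. Let $a_1,\dots,a_k$ be the repeated parts. Then $V_e$ has an orthogonal basis with $Q(z_i)=\varepsilon a_i/2$. In $O(2n)$, the group $A(e)$ is an elementary abelian $2$-group with one generator for each distinct part. Each generator has determinant $-1$, so $\theta=2$ on it. The generator for $a_i$ acts on $V_e$ as $s_i$, and the other generators act trivially.

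If all parts are repeated, apply Lemma \ref{l:signs}(2) for $SO(2n)$, and Lemma \ref{l:signs}(1) with $b=2$ for $O(2n)$.

Suppose instead that some part occurs once, with generator $s$. In $SO(2n)$, the group $A(e)$ is the product of the group $\{\pm1\}^k$ of all sign changes and an elementary abelian $2$-group that acts trivially on $V_e$. Lemma \ref{l:signs}(1) with $b=1$ gives $\CD=\bQ$. Passing to $O(2n)$ adjoins the central element $\sqrt2\,s$, which gives $\CD=\bQ[\sqrt2]$.

\subsection{}
In type $E$ we have $\theta=1$. If $e$ is distinguished, then $V_e=0$ and $A(e)$ is a symmetric group, so $\CD=\bQ$. In general, $V_e$ is the orthogonal complement of the coroots of the Bala--Carter Levi subgroup. Its discriminant can be read from the determinants of the Cartan matrices. These are $3,2,4,10$ for $E_6$, $E_7$, $D_5$, $A_4+A_1$, respectively.

In $E_8$, and for the orbit $E_6(a_1)$ in $E_7$, the nondistinguished elements of $\CN^\sol$ have $\dim V_e=1$, with $A(e)=\bZ/2\bZ$ acting by $-1$. Lemma \ref{l:signs}(1) gives $\CD=\bQ$. For $A_4+A_1$ in $E_7$, the space $V_e$ is a plane of determinant $5$, and $A(e)=\bZ/2\bZ$ acts by $-1$. Lemma \ref{l:signs}(2) applies with $\Delta=-5$.

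In $E_6$, the orbits $D_5$, $D_5(a_1)$, $A_4+A_1$ have $A(e)=1$. For them $V_e$ is a line on which $\varepsilon Q$ represents $6$, $6$, $15$, respectively. For $D_4(a_1)$, the group $A(e)=S_3$ acts on $V_e$ by its reflection representation. Apply Theorem \ref{t:A} to $PGL(3)$, with the form $Q|_{V_e}$. It shows that $R_e$ is equivalent to the product of $\bQ$ and the Clifford algebra of the line fixed by a reflection. This line is the orthogonal complement of a subsystem $D_5\supset D_4$, so the second factor is $C\langle6\rangle$.

\subsection{}
For $\Aut(\mathfrak{sl}_3)$, the nontrivial element of $\Gamma$ is the reflection in $\alpha_1^\vee-\alpha_2^\vee$, so it has $\theta=3$. Both orbits have $A(e)\cong\Gamma$, and both characters are of Springer type. For $(3)$ we have $V_e=0$, so $R_e^\theta=\bQ[\sqrt3]$. For $(2,1)$, the space $V_e$ is a line on which $\varepsilon Q$ represents $3$, and $A(e)$ acts by $-1$. Lemma \ref{l:signs}(1) applies with $b=3$.

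For $\Aut(\mathfrak{so}_8)$ we have $\Gamma=S_3$, and $\theta=2$ on transpositions. The orbits $(7,1)$ and $(5,3)$ have $V_e=0$ and $A(e)\cong S_3$, which acts freely on the components of $G/B$. So $\epsilon_e=1$. The algebra $R_e^\theta$ is generated by a $3$-cycle and $\sqrt2$ times a transposition, and it equals $\bQ[\sqrt2]\times(-3,2)$.

The orbit $(3,3,1,1)$ contains a regular nilpotent element $e$ of the subalgebra $\mathfrak{sl}_3$ spanned by the root spaces fixed by the pinned action of $S_3$. Hence $V_e=(V^{S_3})^\perp$, with form $\varepsilon\langle2,6\rangle$. The group $A(e)=S_3\times\{\pm1\}$ acts on $V_e$ as $W(G_2)$, and $\theta=2$ on each of its reflections.

Let $R'$ be the $\bQ$-algebra generated by the elements $\sqrt2\,s_zz$, where $z\in V_e$ and the reflection $s_z$ lies in $A(e)$. As in \eqref{e:factor},
$$R_e^\theta=R'\sot C(V_e,Q),\qquad\bQ[A(e)]\ltimes C(V_e,2Q)\cong R'\sot C(V_e,2Q).$$
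By Theorem \ref{t:A} for the connected group $G_2$, the second algebra is equivalent to $\bQ^3$. So $R_e^\theta$ is equivalent to three copies of
$$C(V_e,Q)\sot C(V_e,-2Q)\cong C\langle2,6,-1,-3\rangle.$$
This completes the proof of the proposition, and of Theorem \ref{t:B}.

\begin{example}
Let $\varepsilon=1$ and let $W$ be of type $E$. The root system $E_8$ contains $8A_1$, $E_7+A_1$ and $E_6+A_2$. Therefore $C(V,-Q)$ is equivalent to $\bQ$, $C\langle1\rangle$, $C\langle1,3\rangle$ in types $E_8$, $E_7$, $E_6$, respectively.

As ungraded algebras, $C\langle1\rangle=\bQ\times\bQ$, $C\langle1,3\rangle=M_2(\bQ)$, and $C\langle1,3,b\rangle=M_2(\bQ[\sqrt{-3b}])$. So every Schur index of $\wti W$ is $1$. The irrational genuine characters are those attached to $A_4+A_1$ in $E_6$ and $E_7$, with field $\bQ(\sqrt{-5})$, and three pairs in $E_6$ with field $\bQ(\sqrt{-2})$.

Nontrivial indices appear for $\wti W'$ in type $E_6$. The even part of $C\langle1,3,b\rangle$ is the quaternion algebra $(-3,-b)$. It is ramified at $2$ and $\infty$ for $b=6$, and at $5$ and $\infty$ for $b=15$.
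\end{example}

\begin{thebibliography}{BEH}

\bibitem[BCT]{BCT} D. Barbasch, D. Ciubotaru, P. Trapa, \emph{Dirac cohomology for graded affine Hecke algebras}, Acta Math. 209 (2012), 197--227.

\bibitem[BM]{BM} W. Borho, R. MacPherson, \emph{Repr\'esentations des groupes de Weyl et homologie d'intersection pour les vari\'et\'es nilpotentes}, C. R. Acad. Sci. Paris 292 (1981), 707--710.

\bibitem[BEH]{BEH} R.-O. Buchweitz, D. Eisenbud, J. Herzog, \emph{Cohen--Macaulay modules on quadrics}, Lecture Notes in Math. 1273, Springer, 1987, 58--116.

\bibitem[Ca]{Ca} R. Carter, \emph{Finite groups of Lie type}, Wiley, 1985.

\bibitem[Ch1]{Ch1} K. Y. Chan, \emph{Spin representations of real reflection groups of non-crystallographic root systems}, arXiv:1204.2785.

\bibitem[Ch2]{Ch2} K. Y. Chan, \emph{A vanishing theorem for Dirac cohomology of standard modules}, arXiv:1610.00137.

\bibitem[C]{C} D. Ciubotaru, \emph{Spin representations of Weyl groups and the Springer correspondence}, J. Reine Angew. Math. 671 (2012), 199--222.

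\bibitem[CH]{CH} D. Ciubotaru, X. He, \emph{Green polynomials of Weyl groups, elliptic pairings, and the extended Dirac index}, Adv. Math. 283 (2015), 1--50; arXiv:1303.6806.

\bibitem[CT]{CT} D. Ciubotaru, P. Trapa, \emph{Characters of Springer representations on elliptic conjugacy classes}, Duke Math. J. 162 (2013), 201--223.

\bibitem[DLP]{DLP} C. De Concini, G. Lusztig, C. Procesi, \emph{Homology of the zero-set of a nilpotent vector field on a flag manifold}, J. Amer. Math. Soc. 1 (1988), 15--34.

\bibitem[Fe]{Fe} W. Feit, \emph{The computations of some Schur indices}, Israel J. Math. 46 (1983), 274--300.

\bibitem[Gu]{Gu} S. Gunningham, \emph{A derived decomposition for equivariant $D$-modules}, arXiv:1705.04297.

\bibitem[Ho]{Ho} P. Hoffman, \emph{On the Schur index of graded representations}, preprint, University of Waterloo.

\bibitem[Ka1]{Ka1} S. Kato, \emph{A homological study of Green polynomials}, Ann. Sci. \'Ec. Norm. Sup\'er. 48 (2015), 1035--1074.

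\bibitem[Ka2]{Ka2} S. Kato, \emph{An algebraic study of extension algebras}, Amer. J. Math. 139 (2017), 567--615.

\bibitem[La]{La} T. Y. Lam, \emph{Introduction to quadratic forms over fields}, Grad. Stud. Math. 67, Amer. Math. Soc., 2005.

\bibitem[L1]{L1} G. Lusztig, \emph{Cuspidal local systems and graded Hecke algebras, I}, Publ. Math. IH\'ES 67 (1988), 145--202.

\bibitem[L3]{L3} G. Lusztig, \emph{Cuspidal local systems and graded Hecke algebras, III}, Represent. Theory 6 (2002), 202--242.

\bibitem[Mo]{Mo} A. O. Morris, \emph{Projective characters of exceptional Weyl groups}, J. Algebra 29 (1974), 567--586.

\bibitem[PV]{PV} A. Polishchuk, A. Vaintrob, \emph{Chern characters and Hirzebruch--Riemann--Roch formula for matrix factorizations}, Duke Math. J. 161 (2012), 1863--1926.

\bibitem[PB]{PB} A. Polishchuk, M. Van den Bergh, \emph{Semiorthogonal decompositions of the categories of equivariant coherent sheaves for some reflection groups}, J. Eur. Math. Soc. 21 (2019), 2653--2749.

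\bibitem[Rea]{Rea} E. W. Read, \emph{On projective representations of the finite reflection groups of type $B_l$ and $D_l$}, J. London Math. Soc. 10 (1975), 129--142.

\bibitem[RR]{RR} L. Rider, A. Russell, \emph{Perverse sheaves on the nilpotent cone and Lusztig's generalized Springer correspondence}, Proc. Sympos. Pure Math. 92, Amer. Math. Soc., 2016; arXiv:1409.7132.

\bibitem[Sch]{Sch} I. Schur, \emph{\"Uber die Darstellung der symmetrischen und der alternierenden Gruppe durch gebrochene lineare Substitutionen}, J. Reine Angew. Math. 139 (1911), 155--250.

\bibitem[Spr]{Spr} T. A. Springer, \emph{A construction of representations of Weyl groups}, Invent. Math. 44 (1978), 279--293.

\bibitem[Tu]{Tu} A. Turull, \emph{The Schur index of projective characters of symmetric and alternating groups}, Ann. of Math. 135 (1992), 91--124.

\end{thebibliography}

\end{document}
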